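# Global well-posedness of the Falk model for shape memory alloys in two dimensions, with and without viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Falk model of martensitic transitions, which couples a fourth order momentum balance with a nonconvex stress to the complete energy balance. Specific heat and conductivity are constant, and the stress is linear in the temperature. In two dimensions the system is critical with respect to its energy. For any positive viscosity, we prove that the problem with the polynomial Landau–Devonshire energy has a unique global strong solution in every smooth bounded domain, for data of arbitrary size. Without viscosity, we prove the same in the periodic setting, provided that the coefficient of the temperature in the free energy has bounded derivatives. Both proofs show that a singularity would leave behind more heat than the energy balance allows.

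## 1. Introduction

We study the Ginzburg–Landau model of austenite–martensite transitions in which the order parameter is the strain. It is due to Falk [7] in one dimension, and was extended to several dimensions by Falk and Konopka [8] and by Pawłow [12]. The displacement $u$ and the absolute temperature $\theta$ solve

$$u_{tt}+\nu\,\mathcal Qu_t+\mathcal Q^2u=\operatorname{div}\big(\theta F_1'(\varepsilon(u))+F_2'(\varepsilon(u))\big)+B, \tag{1.1}$$

$$\theta_t-\kappa\Delta\theta=\theta F_1'(\varepsilon(u)):\varepsilon(u_t)+\nu\,\mathbb A\varepsilon(u_t):\varepsilon(u_t)+R \tag{1.2}$$

in $\Omega\times(0,T)$. Here $\varepsilon(u)$ is the symmetric gradient, $\mathbb A\varepsilon=2\mu\varepsilon+\lambda(\operatorname{tr}\varepsilon)I$, and $\mathcal Qu=-\operatorname{div}\mathbb A\varepsilon(u)$. The constant $\nu\ge0$ is the viscosity, and $B$, $R$ are given sources. Density, specific heat and capillarity have been scaled to one, which is no restriction. We add the conditions

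$$u=\mathcal Qu=0,\qquad \partial_n\theta=0\qquad\text{on }\partial\Omega\times(0,T), \tag{1.3}$$

$$u(0)=u_0,\qquad u_t(0)=v_0,\qquad\theta(0)=\theta_0. \tag{1.4}$$

The underlying free energy is $-\theta\log\theta+\theta F_1+F_2+\frac12|\mathcal Qu|^2$. For the square-to-rectangle transformation (see, e.g., [16]) one takes

$$\theta F_1+F_2=a_1e_1^2+a_3e_3^2+a_2(\theta-\theta_c)e_2^2-a_4e_2^4+a_6e_2^6, \tag{1.5}$$

with positive coefficients, $e_1=\varepsilon_{11}+\varepsilon_{22}$, $e_2=\varepsilon_{11}-\varepsilon_{22}$ and $e_3=\varepsilon_{12}$.

Our aim is global well-posedness for large data in two dimensions. There are three main difficulties.

First, the principal terms are invariant under $u\mapsto r^{-1}u(rx,r^2t)$, $\theta\mapsto r^2\theta(rx,r^2t)$, and so is their energy. Hence the energy bound alone does not prevent concentration.

Next, $F_1$ is quadratic in (1.5), while the energy controls the strain only in $H^1$. At length scale $r$ the coupling coefficient $F_1'$ may be as large as $|\log r|^{1/2}$. The problem with (1.5) is therefore logarithmically supercritical.

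Finally, for $\nu=0$ the momentum balance has no parabolic smoothing, and the energy does not control the strain rate in (1.2).

Let us recall what is known. In one dimension, Sprekels and Zheng [15] proved global well-posedness with $\nu=0$, and Yoshikawa [18] extended it to data of finite energy. In several dimensions, the large-data results on global strong solutions known to us require $\nu>0$. They also replace $\theta F_1$ by a term that grows like a power of $\theta$ smaller than one [13, 14, 20]. For the linear law we are aware only of a planar, viscous result for small energy; see the survey [19].

A similar compromise appears in the model with an internal order parameter analyzed by Bonetti, Colli, Fabrizio and Gilardi [3], which is our starting point. They construct weak solutions in three dimensions after making the thermal coupling bounded in the temperature. They also point out that global well-posedness is missing, already in two dimensions, for related models with the full energy balance. For convex elastic energies with linear thermal expansion, we mention the generalized solutions of [5, 17] and the small regular solutions of [2].

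Here we keep the linear law and impose no smallness. Theorem 2.2 covers (1.5) for every $\nu>0$. Theorem 2.3 treats $\nu=0$, with $F_1$ modified at large strains.

Some ingredients come from earlier work. Bounding an absorption term through a linear potential is familiar from equations with measure data [1]. Logarithmic test functions with a cutoff go back to Moser [10], and shifted entropies are used in [17]. Strichartz estimates were combined with maximal regularity for the one-dimensional model in [18]. We use the Strichartz estimate of Herr and Kwak [9], together with their idea of iterating over time steps that form a harmonic series.

Section 2 contains the assumptions and the results, and Section 3 the local theory. Sections 4 and 5 treat the cases $\nu>0$ and $\nu=0$.

## 2. Assumptions and results

We fix $T>0$. The set $\Omega$ is either a smooth bounded domain of $\mathbb R^2$ or the torus $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$. On the torus, (1.3) is dropped and displacements and forces have zero mean. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\|\cdot\|_{p,q}$ for that of $L^p(I;L^q(\Omega))$ on the time interval $I$ at hand. We assume that

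$$\kappa>0,\qquad\nu\ge0,\qquad\mu>0,\qquad\lambda+\mu>0. \tag{2.1}$$

Then $\mathcal Q$, with Dirichlet or periodic conditions, is positive and self-adjoint with compact resolvent. Let $\mathcal H^s$, $s\in\mathbb R$, be the associated scale of spaces, with norms $\|w\|_{(s)}=\|\mathcal Q^{s/2}w\|_2$. We have $\mathcal H^s\subset H^s(\Omega)$ for $s\geq0$ and $\|w\|_{(1)}^2=\int_\Omega\mathbb A\varepsilon(w):\varepsilon(w)$. We further assume:

$$F_1,F_2\in C^4,\quad \inf F_2>-\infty,\quad F_2',F_2'',F_2'''\text{ grow at most polynomially}, \tag{2.2}$$

$$B\in L^\infty(0,T;H^1(\Omega)),\qquad R\in L^\infty(0,T;L^2(\Omega)),\qquad R\ge0, \tag{2.3}$$

$$u_0\in\mathcal H^3,\qquad v_0\in\mathcal H^1,\qquad\theta_0\in H^1(\Omega),\qquad\theta_0\ge0. \tag{2.4}$$

Throughout, we set

$$v=u_t,\qquad\psi=(\mathcal Qu,v),\qquad M=1+\|\theta\|_2^2,\qquad N=e+\|\psi\|_{(1)}+\|\nabla\theta\|_2^{1/2}.$$

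**Definition 2.1.** A *strong solution* on $[0,T]$ is a pair with

$$u\in C([0,T];\mathcal H^3)\cap C^1([0,T];\mathcal H^1),\qquad\theta\in H^1(0,T;L^2(\Omega))\cap L^2(0,T;H^2(\Omega)),$$

and $\psi\in L^2(0,T;\mathcal H^2)$ if $\nu>0$, that satisfies (1.1) in $\mathcal H^{-1}$, (1.2) almost everywhere, and (1.3)–(1.4).

**Theorem 2.2.** *Assume (2.1)–(2.4), $\nu>0$, and*

$$|F_1'(\varepsilon)|\le C(1+|\varepsilon|). \tag{2.5}$$

*Then there is a unique strong solution on $[0,T]$. It is a locally Lipschitz function of the initial data. Moreover $\theta\ge0$, and $\inf\theta>0$ if $\inf\theta_0>0$.*

**Theorem 2.3.** *Assume (2.1)–(2.4), $\nu=0$, $\Omega=\mathbb T^2$, and that $F_1',F_1'',F_1'''$ are bounded. Then the conclusions of Theorem 2.2 hold, and*

$$M(t)+\log N(t)\le Ce^{Ct}\big(M(0)+\log N(0)\big). \tag{2.6}$$

*The constant $C$ depends on the initial data only through their energy. It is independent of $T$ if $B=R=0$.*

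**Corollary 2.4.** *Assume (2.1)–(2.4), $\nu=0$ and $\Omega=\mathbb T^2$, with no growth condition on $F_1$. Then the strong solution can be continued as long as $\|\varepsilon(u)\|_\infty$ stays bounded.*

Indeed, if the strain stays in a ball, one modifies $F_1$ outside that ball and applies Theorem 2.3.

**Remark 2.5.** For (1.5) with $\nu=0$ we only obtain Corollary 2.4. We do not treat $\nu=0$ in domains with boundary, nor the three-dimensional problem.

We now list our tools. The Gagliardo–Nirenberg inequalities give

$$\|w\|_4^2\le c\|w\|_2\|w\|_{H^1},\qquad\|w\|_6^3\le c\|w\|_2\|w\|_{H^1}^2,\qquad\|w\|_\infty^2\le c\|w\|_2\|w\|_{H^2}, \tag{2.7}$$

and, on the torus, $\|\nabla w\|_4^2\le c\|w\|_\infty\|\Delta w\|_2$. We also use the inequalities (see [11] and [4])

$$\|w\|_p\le c\sqrt p\,\|w\|_2^{2/p}\|w\|_{H^1}^{1-2/p}\qquad(2\le p<\infty), \tag{2.8}$$

$$\|w\|_\infty^2\le c\,(1+\|w\|_{H^1}^2)\log(e+\|w\|_{H^{3/2}}). \tag{2.9}$$

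The Neumann or periodic heat semigroup is a contraction in $L^2$ and satisfies

$$\|e^{\kappa t\Delta}w\|_q\le c\,t^{1/q-1/p}\|w\|_p\qquad(1\le p\le q\le\infty,\ 0<t\le1). \tag{2.10}$$

On the torus each derivative costs a further factor $t^{-1/2}$.

By de Simon's theorem [6], the generator of a bounded analytic semigroup on a Hilbert space has maximal $L^p$ regularity for $1<p<\infty$, with a constant independent of the time interval.

Finally, let $\Pi_\Sigma$ be the Fourier projection on a finite set $\Sigma\subset\mathbb Z^2$ with $\#\Sigma\geq3$. Then [9, Theorem 1.2] states that

$$\|e^{it\Delta}\Pi_\Sigma w\|_{L^4([0,\,1/\log\#\Sigma]\times\mathbb T^2)}\le c\|w\|_2. \tag{2.11}$$

The letter $c$ denotes constants that may change from line to line. They depend only on the structure, on $T$, on the norms in (2.3) and on the initial energy. Constants with numerical subscripts keep their values.

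## 3. The local problem

Let $f$ be the right hand side of (1.1). Then (1.1) reads

$$\psi_t=\mathbb M\mathcal Q\psi+(0,f),\qquad\mathbb M=\begin{pmatrix}0&1\\-1&-\nu\end{pmatrix}. \tag{3.1}$$

On an eigenspace of $\mathcal Q$ with eigenvalue $\omega$, the free evolution is $e^{t\omega\mathbb M}$. For $\nu=0$ it is an isometry of each $\mathcal H^s$. For $\nu>0$ the eigenvalues of $\mathbb M$ have negative real parts. Thus the semigroup is bounded and analytic, and

$$\|e^{t\mathbb M\mathcal Q}\psi\|_{(s)}\le c\,t^{-(s-r)/2}\|\psi\|_{(r)}\qquad(s\ge r). \tag{3.2}$$

In that case a Lyapunov matrix for $\mathbb M$ provides a quadratic form $Y$, equivalent to $\|\psi\|_{(1)}^2$, such that

$$Y'+\|\psi\|_{(2)}^2\le c\|f\|_2^2. \tag{3.3}$$

**Proposition 3.1.** *Assume (2.1)–(2.4), with $\Omega=\mathbb T^2$ if $\nu=0$. Strong solutions are unique and depend in a locally Lipschitz way on the initial data. Either there is a solution on $[0,T]$, or there is a solution on some $[0,T_*)$, $0<T_*\le T$, along which $\|\psi\|_{(1)}+\|\theta\|_{H^1}$ is unbounded. The temperature has the positivity properties stated in Theorem 2.2, and*

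$$\|v(t)\|_2+\|u(t)\|_{H^2}+\|\theta(t)\|_1\le c. \tag{3.4}$$

*Proof.* On an interval of length $\tau$, take $(\bar u,\bar\theta)$ in a ball of the space of Definition 2.1. Solve (3.1) with $f$ computed from $(\bar u,\bar\theta)$. Then, using the new velocity $v$, solve the heat equation with source

$$\bar\theta F_1'(\varepsilon(\bar u)):\varepsilon(v)+\nu\mathbb A\varepsilon(v):\varepsilon(v)+R.$$

The functions $F_j'$ act as locally Lipschitz maps on the algebra $H^2$, whose elements are multipliers of $H^1$. Hence $f$ is bounded, and depends in a Lipschitz way on $(\bar u,\bar\theta)$, in $L^\infty L^2\cap L^2H^1$. Its norms in $L^2L^2$ and $L^1H^1$ therefore carry a factor $\tau^{1/2}$. For small $\tau$, the new $\psi$ is bounded independently of the radius of the ball, and its Lipschitz constant is $O(\tau^{1/2})$.

By (2.7), the first heat source is $O(\tau^{1/4})$ in $L^2L^2$, and the second is at most $c\nu\|v\|_{L^\infty H^1}\|v\|_{L^2H^2}$. Differences satisfy the corresponding bounds. We obtain a contraction for a time $\tau$ that depends only on the norms of the data. Uniqueness, stability and the alternative follow.

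On compact time intervals, $G=F_1'(\varepsilon(u)):\varepsilon(v)$ belongs to $L^\infty L^2$. By (2.10), the solution of $y_t-\kappa\Delta y=G$, $y(0)=0$, with the boundary condition of $\theta$, is bounded. The function $\underline\theta=(\inf\theta_0)e^y$ satisfies $\underline\theta_t-\kappa\Delta\underline\theta\le G\underline\theta$, while $\theta$ satisfies the opposite inequality. Testing the difference by $(\underline\theta-\theta)^+$ and using (2.7) gives $\theta\ge\underline\theta$.

Finally, we test (1.1) by $v$ and add the integral of (1.2):

$$\frac d{dt}\int_\Omega\Big(\tfrac12|v|^2+\tfrac12|\mathcal Qu|^2+F_2(\varepsilon(u))+\theta\Big)=\int_\Omega(B\cdot v+R).$$

This yields (3.4). ∎

By (3.4), the strain is uniformly bounded in $H^1$, hence in every $L^p$ with $p<\infty$. Expanding the exponential and using (2.8), we find $\gamma>0$ such that

$$\int_\Omega e^{\gamma|\varepsilon(u(t))|^2}\le c. \tag{3.5}$$

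## 4. The existence result with viscosity

We prove Theorem 2.2 by contradiction. Suppose that the second alternative of Proposition 3.1 occurs. We set

$$\ell(s)=\log(1/s),\qquad\Lambda^2=1+\|\varepsilon(u)\|_\infty^2.$$

The functions $\sqrt s\,\ell(s)$ and $s\,\ell(s)$ are increasing on $(0,e^{-2})$.

**First a priori estimate.** *Let $[a,a+h]\subset[0,T_*)$ with $h\le e^{-4}$. If $\|\theta\|_2\le h^{-1/2}$ on this interval, then*

$$\Lambda^2\le c\,\ell(h)\qquad\text{on }[a+h/2,a+h]. \tag{4.1}$$

Let $z=1+\|\psi\|_{(1/2)}$. By (2.9) and (3.4), $\Lambda^2\le c\log(e+z)\le cz$. By (2.5),

$$\|f\|_{(-1)}\le c\,(\Lambda\|\theta\|_2+1). \tag{4.2}$$

Duhamel's formula and (3.2) give

$$z(a+s)\le cs^{-1/4}+ch^{-1/2}\int_0^s(s-s')^{-3/4}z(a+s')^{1/2}\,ds'.$$

Thus $Z=\sup_{0<s\le h}s^{1/4}z(a+s)$ satisfies $Z\le c+ch^{-1/8}Z^{1/2}$. Hence $z\le ch^{-1/2}$ on the second half of the interval, and (4.1) follows.

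**Consequence.** *The norm $\|\theta\|_2$ is unbounded on $[0,T_*)$.*

Suppose that it is bounded. In this step only, constants may depend on the solution. By (4.1) with a fixed $h$, the strain is bounded. Then (2.7) and (3.4) give

$$\|f\|_2^2\le c\big(\|\nabla\theta\|_2^2+\|\theta\|_4^2\|D^2u\|_4^2+1\big)\le c\big(\|\nabla\theta\|_2^2+Y+1\big).$$

Testing (1.2) by $\theta$, we get

$$M'+2\kappa\|\nabla\theta\|_2^2\le c\big(\|\theta\|_4^2+\|\nabla v\|_4^2+1\big)\le\kappa\|\nabla\theta\|_2^2+cY^{1/2}\|\psi\|_{(2)}+c.$$

We add a large multiple of this inequality to (3.3) and apply the Young and Gronwall inequalities. It follows that $\psi$ is bounded in $L^\infty\mathcal H^1\cap L^2\mathcal H^2$ and $\theta$ in $L^2H^1$. So $\theta$ and $\nabla v$ lie in $L^4L^4$, and the right hand side of (1.2) lies in $L^2L^2$. Then $\theta$ is bounded in $H^1$, a contradiction.

The next lemma bounds the rate of blow-up from below, with the power of the logarithm that we need. It involves only quantities that we can use as heat sources.

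**Lemma 4.1.** *There are $c_1>0$ and $0<h_0<\min\{T_*,e^{-4}\}$ such that, for every $\tau\le h_0$, the inequality*

$$\ell(\tau)\|\theta(t)\|_2^2+\|v(t)\|_{(1)}^2\ge\frac{c_1}{\tau\ell(\tau)} \tag{4.3}$$

*holds on a subset of $(T_*-\tau,T_*)$ of measure at least $\tau/48$.*

*Proof.* Let $\rho(s)=\eta/(\sqrt s\,\ell(s))$. We choose $\eta\in(0,1)$ below, and then $h_0$ so small that $\rho\ge1$ and $s\leq\eta$ on $(0,h_0]$. The constants $c$ do not depend on $\eta$.

Fix $a\in[T_*-\tau,T_*)$. As $\|\theta\|_2$ is continuous and unbounded, there is a first $h\in(0,T_*-a)$ with $\|\theta(a+h)\|_2=\rho(h)$. Write $b=a+h$, $\rho=\rho(h)$ and $\ell=\ell(h)$. We claim that, for some $c_1>0$,

$$\ell\|\theta\|_2^2+\|v\|_{(1)}^2\ge\frac{c_1}{h\ell}\quad\text{on a subset of }[a,b]\text{ of measure at least }h/48. \tag{4.4}$$

On $[b-h/2,b]$ we have $\|\theta\|_2\le\rho(h/2)\le2\rho$. Hence, by (4.1) and (4.2),

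$$\Lambda^2\le c\ell,\qquad\|f\|_{(-1)}^2\le c\ell\rho^2\qquad\text{on }J=[b-h/4,b].$$

On $J$ we split $v=v_1+v_2$. Here $v_1$ is the velocity of the solution of (3.1) that vanishes at $b-h/4$, and $v_2$ is the velocity of a free solution. Maximal regularity gives

$$\|v_1\|_{L^6(J;\mathcal H^1)}^2\le ch^{1/3}\ell\rho^2. \tag{4.5}$$

If $\|\theta\|_2\ge\rho/2$ on all of $J'=[b-h/8,b]$, then (4.4) holds, since $\ell\rho^2=\eta^2/(h\ell)$.

Otherwise, we apply Duhamel's formula to (1.2), starting from a time in $J'$ at which $\|\theta\|_2<\rho/2$. The right hand side of (1.2), apart from $R$, has $L^1$ norm at most $c(\Lambda^2\|\theta\|_2^2+\|v\|_{(1)}^2)$. By (2.10), Hölder's inequality and (4.5),

$$\frac\rho2\le c\int_{J'}(b-s)^{-1/2}\big(\ell\rho^2+\|v_1\|_{(1)}^2+\|v_2\|_{(1)}^2\big)ds+ch\le c\eta\rho+c\sqrt h\,\max_{J'}\|v_2\|_{(1)}^2.$$

For small $\eta$ we find $t^*\in J'$ with $\|v_2(t^*)\|_{(1)}\ge3\beta$, where $\beta^2=c_2\eta/(h\ell)$ and $c_2>0$ is independent of $\eta$.

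The matrix $\mathbb E=e^{s\omega\mathbb M}$ satisfies $\mathbb E^2=(\operatorname{tr}\mathbb E)\mathbb E-(\det\mathbb E)I$, with $|\operatorname{tr}\mathbb E|\le2$ and $|\det\mathbb E|\le1$. Applying this on each eigenspace, we obtain

$$\|v_2(t^*)\|_{(1)}\le2\|v_2(t^*-s)\|_{(1)}+\|v_2(t^*-2s)\|_{(1)}\qquad(0<s<h/16).$$

For each such $s$, one of $t^*-s$ and $t^*-2s$ belongs to $\{t\in J:\|v_2(t)\|_{(1)}\ge\beta\}$. This set therefore has measure at least $h/24$.

On the other hand, by (4.5) and Chebyshev's inequality, $\|v_1\|_{(1)}\ge\beta/2$ only on a set of measure at most $c\eta^3h$. This is less than $h/48$ for small $\eta$. Thus $\|v\|_{(1)}\ge\beta/2$ on a set of measure at least $h/48$, and (4.4) is proved.

Since $h\le\tau$, we have $\ell(\tau)\le\ell(h)$ and $h\ell(h)^2\le\tau\ell(\tau)^2$. Multiplying (4.4) by $\ell(\tau)/\ell(h)$, we see that it implies (4.3).

Now we start from $a=T_*-\tau$ and repeat the construction with $b$ in place of $a$. The intervals exhaust $[T_*-\tau,T_*)$, because $\|\theta\|_2$ is bounded on compact subsets of $[0,T_*)$ while $\rho(0^+)=\infty$. Summing over them proves the lemma. ∎

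**Second a priori estimate.** Let $t_0=T_*-h_0$. For $t\in[t_0,T_*)$ we set

$$\ell_t=\ell(T_*-t),\qquad\varphi(t)=\frac1{(T_*-t)\ell_t},\qquad S=\ell_t\theta^2+\frac\nu2\mathbb A\varepsilon(v):\varepsilon(v).$$

The function $\varphi$ is not integrable near $T_*$. By (1.2), (2.5) and Young's inequality,

$$\theta_t-\kappa\Delta\theta+W\theta^2\ge S,\qquad W=\ell_t+c\,(1+|\varepsilon(u)|^2). \tag{4.6}$$

Put $\tau_k=96^{-k}h_0$, $t_k=T_*-\tau_k$ and $I_k=(t_k,t_{k+1})$. By Lemma 4.1, inequality (4.3) with $\tau=\tau_k$ holds on a subset of $I_k$ of measure at least $\tau_k/96$. Let $\mathcal B$ be the union of these subsets. On $I_k$ we have $\ell_t\ge\ell(\tau_k)$ and $1\le\tau_k\ell(\tau_k)\varphi\le96$. Hence, for some $c_3>0$,

$$\int_\Omega S\ge c_3\varphi\quad\text{on }\mathcal B,\qquad\int_{I_k\cap\mathcal B}\varphi\ge96^{-2}\int_{I_k}\varphi. \tag{4.7}$$

We retain only a small part of the source $S$. For $0<\delta\le\min\{c_3,1\}$, let

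$$g=\delta\varphi\,\frac S{\int_\Omega S}\quad\text{for }t\in\mathcal B,\qquad g=0\quad\text{otherwise}.$$

Then $0\le g\le S$ and $\|g(t)\|_1=\delta\varphi(t)\mathbf 1_{\mathcal B}(t)$. Let $U\ge0$ solve $U_t-\kappa\Delta U=g$, $U(t_0)=0$, with the boundary condition of $\theta$.

For $t_0\le s\le t$ put $y=(T_*-s)/(T_*-t)$. Since $\ell_s\ge4$, we have $\ell_t=\ell_s+\log y\le y^{1/4}\ell_s$. Thus (2.10) gives, for $p=2$ and $p=4$,

$$\|U(t)\|_p\le c\delta\int_{t_0}^t(t-s)^{\frac1p-1}\varphi(s)\,ds\le\frac{c\delta\,(T_*-t)^{\frac1p-1}}{\ell_t}\int_1^\infty(y-1)^{\frac1p-1}y^{-3/4}\,dy.$$

The last integral is finite.

On the set where $|\varepsilon(u)|^2>4\ell_t/\gamma$ we have $|\varepsilon(u)|^4\le c(T_*-t)^2e^{\gamma|\varepsilon(u)|^2}$. Splitting $\Omega$ accordingly and using (3.5), we conclude that

$$\int_\Omega WU^2\le c\ell_t\|U\|_2^2+c(T_*-t)\|U\|_4^2\le c\delta^2\varphi(t)+c(T_*-t)^{-1/2}. \tag{4.8}$$

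**Conclusion.** By (4.6), $(U-\theta)_t-\kappa\Delta(U-\theta)\le W\theta^2$. We test by approximations of the characteristic function of $\{U>\theta\}$. Since $\theta\ge0$, we get

$$\frac d{dt}\int_\Omega(U-\theta)^+\le\int_{\{U>\theta\}}W\theta^2\le\int_\Omega WU^2.$$

Together with (4.7) and (4.8), this yields

$$\int_\Omega\theta(t_k)\ge\int_{t_0}^{t_k}\!\!\int_\Omega\big(g-WU^2\big)\ge\big(96^{-2}\delta-c\delta^2\big)\int_{t_0}^{t_k}\varphi-c.$$

For small $\delta$ the right hand side tends to $+\infty$ with $k$. This contradicts (3.4), and Theorem 2.2 is proved. ∎

## 5. The existence result without viscosity

We now work under the assumptions of Theorem 2.3. Inequality (4.6) is no longer available. Instead, dispersion controls the growth of the temperature and the entropy controls its decay. We consider a strong solution on $[0,T_*)$, $T_*\le T$, and prove (2.6). All times below lie in $[0,T_*)$.

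On $\mathbb T^2$, the operator $\mathcal Q$ equals $-\mu\Delta$ on solenoidal fields and $-(\lambda+2\mu)\Delta$ on gradients. So the free evolution in (3.1) is a combination of Schrödinger groups. Let $I=[t_0,t_1]$ and $k_0\ge e$, with $|I|\log k_0\le1$. Then

$$\|\psi\|_{4,4}\le c\Big(\|\psi(t_0)\|_2+\|f\|_{1,2}+k_0^{-1/2}\sup_I\|\psi\|_{(1)}\Big). \tag{5.1}$$

For frequencies up to $k_0$, this follows from Duhamel's formula and (2.11), applied on a bounded number of subintervals. For the other frequencies it follows from $H^{1/2}\subset L^4$. We also recall that $\|D^2u\|_4\le c\|\psi\|_4$.

**Lemma 5.1.** *There are $\eta_0\in(0,1)$ and $K\ge3$ such that, if*

$$h\big(M(t_0)+\log N(t_0)\big)\le\eta_0,$$

*then $M\le KM(t_0)$ and $N\le KN(t_0)$ on $[t_0,t_0+h]$.*

*Proof.* Write $M_0=M(t_0)$ and $N_0=N(t_0)$, and note that $h\le hM_0\le\eta_0$. We use a continuity argument with two constants $P,K_0\geq1$ to be chosen. Assume that, on $I=[t_0,t_1]\subset[t_0,t_0+h]$,

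$$\|\psi\|_{4,4}\le2P,\qquad N\le2K_0N_0. \tag{5.2}$$

We show that the factors $2$ can be dropped. Constants $c$ are independent of $P$ and $K_0$, while constants $c_P$ may depend on $P$.

**First a priori estimate.** We test (1.2) by $\theta$. An integration by parts gives

$$\Big|\int_\Omega\theta^2F_1'(\varepsilon(u)):\nabla v\Big|\le c\|\theta\|_4\|\psi\|_4\|\nabla\theta\|_2+c\|\theta\|_4^2\|\psi\|_4^2.$$

By (2.7), $M'+\kappa\|\nabla\theta\|_2^2\le c(1+\|\psi\|_4^4)M$. Gronwall's lemma and (2.7) yield

$$\sup_IM+\|\nabla\theta\|_{2,2}^2+\|\theta\|_{4,4}^2+\|\theta\|_{3,6}^2\le c_PM_0. \tag{5.3}$$

**Consequence.** We have $\|f\|_2\le c(\|\nabla\theta\|_2+\|\theta\|_4\|\psi\|_4+\|\psi\|_4+1)$, whence $\|f\|_{1,2}\le c+c_P\eta_0^{1/2}$. We apply (5.1) with $k_0=(2K_0N_0)^2$, which is admissible if $2\eta_0(1+\log(2K_0))\le1$. This gives

$$\|\psi\|_{4,4}\le c+c_P\eta_0^{1/2}. \tag{5.4}$$

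**Second a priori estimate.** We write the right hand side of (1.2) as $\operatorname{div}g_1+g_2$, where

$$g_1=\theta F_1'(\varepsilon(u))v,\qquad|g_2|\le c|v|\big(|\nabla\theta|+\theta|D^2u|\big)+R.$$

By (5.2), (5.3) and Hölder's inequality,

$$\|g_1\|_{12/7,\,12/5}+\|g_2\|_{4/3,\,4/3}\le c_PM_0^{1/2}.$$

In Duhamel's formula for $\|\theta(t)\|_\infty$, the initial value, $g_1$ and $g_2$ appear with the kernels $t^{-1/2}$, $t^{-11/12}$ and $t^{-3/4}$, respectively. Young's and Hölder's inequalities in time give

$$\|\theta\|_{4/3,\infty}\le c_Ph^{1/4}M_0^{1/2}. \tag{5.5}$$

**Third a priori estimate.** Let $X=\sup_I\|\psi\|_{(1)}$. By (3.4) and the smoothing of the heat semigroup,

$$\|\Delta e^{\kappa t\Delta}\theta(t_0)\|_2\le c\min\{t^{-3/2},\,t^{-1/2}N_0^2\}.$$

The integral of the right hand side over $(0,\infty)$ is at most $cN_0$. The source in (1.2) has $L^2$ norm at most $c(\|\theta\|_\infty X+1)$. Maximal $L^{4/3}$ regularity and (5.5) then yield

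$$\|\Delta\theta\|_{1,2}\le cN_0+ch^{1/4}\|\theta\|_{4/3,\infty}X\le cN_0+c_P\eta_0^{1/2}X. \tag{5.6}$$

To estimate $\nabla f$ we use three bounds. The first two are

$$\|D^2u\|_4^2\le cX,\qquad\|\nabla\theta\|_4\|D^2u\|_4\le c\|\Delta\theta\|_2+c\|\theta\|_\infty X.$$

The third, valid for any fixed $m$, is

$$\|(1+|\varepsilon(u)|^2)^m\|_\infty\le c\|(1+|\varepsilon(u)|^2)^m\|_{W^{1,3}}\le c(1+\|\psi\|_4).$$

By the chain rule, they give

$$\|f\|_{(1)}\le c\|\Delta\theta\|_2+c\big(1+\|\theta\|_\infty+\|\psi\|_4\big)X+c.$$

Since $X\le N_0+\int_I\|f\|_{(1)}$, estimates (5.2), (5.5) and (5.6) imply $X\le cN_0+c_P\eta_0^{1/2}X$. Hence $X\le cN_0$ if $\eta_0$ is small.

Finally, we test (1.2) by $-\Delta\theta$ and use the last inequality of (2.7):

$$\frac d{dt}\|\nabla\theta\|_2^2+\kappa\|\Delta\theta\|_2^2\le c\|\theta\|_\infty^2X^2+c\le\kappa\|\Delta\theta\|_2^2+cM(1+X^4).$$

Therefore

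$$N\le\big(c+c_P\eta_0^{1/4}\big)N_0\qquad\text{on }I. \tag{5.7}$$

We choose $P$ and $K_0$ larger by one than the constants $c$ in (5.4) and (5.7), and then take $\eta_0$ small. This improves (5.2), which consequently holds on the whole interval. The bound for $M$ is contained in (5.3). ∎

**Lemma 5.2.** *Let $\Theta>0$ and $\zeta\in H^1(\Omega)$ with $0\le\zeta\le1$. Then $w=\log(1+\theta/\Theta)$ satisfies*

$$\frac d{dt}\int_\Omega\zeta^2w\ge\frac\kappa2\int_\Omega\zeta^2|\nabla w|^2-c\big(1+\|\nabla\zeta\|_2^2\big),$$

*with $c$ independent of $\Theta$ and $\zeta$.*

*Proof.* Let $q=\theta/(\Theta+\theta)$, so that $0\le q\le1$ and $|\nabla q|\le|\nabla w|$. Testing (1.2) by $\zeta^2/(\Theta+\theta)$ and using $R\ge0$, we get

$$\frac d{dt}\int_\Omega\zeta^2w\ge\kappa\int_\Omega\zeta^2|\nabla w|^2-2\kappa\int_\Omega\zeta\nabla\zeta\cdot\nabla w-\int_\Omega v\cdot\operatorname{div}\big(\zeta^2qF_1'(\varepsilon(u))\big).$$

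The last integrand is at most $c|v|(|\nabla\zeta|+\zeta|\nabla w|+|D^2u|)$ in modulus. Young's inequality and (3.4) conclude the proof. ∎

**Consequence.** Let $0<h\le1$. We take $\zeta=1$ and $\Theta=1/h$, so that $0\le\int_\Omega w\le ch$. By Lemma 5.2, every interval of length $h$ contains a time $t$ with

$$\|\nabla\log(1+h\theta(t))\|_2^2\le C_1. \tag{5.8}$$

We call such a time *$h$-regular*. At an $h$-regular time, $w^2\le e^w-1=h\theta$ gives $\|w\|_2^2\le ch$, and $\|w\|_{H^1}\le c$. By (2.8),

$$\int_\Omega\big((h\theta)^3+3(h\theta)^2\big)\le\int_\Omega\big(e^{3w}-1-3w\big)=\sum_{p\ge2}\frac{3^p}{p!}\|w\|_p^p\le c\|w\|_2^2.$$

Hence there is $C_2\ge1$ such that, at every $h$-regular time,

$$\int_\Omega(h\theta)^3\le C_2h,\qquad hM\le C_2. \tag{5.9}$$

The next lemma says that heat present at level $1/h$ stays near that level for a time $h$.

**Lemma 5.3.** *There is $r\in(0,1)$ with the following property. If $t$ is $h$-regular and $h\|\theta(t)\|_2^2\ge\eta_0/4$, then*

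$$\big|\{h\theta(t')>r\}\big|\ge rh\qquad\text{for every }t'\in[t,t+h].$$

*Proof.* Let $y=h\theta(t)$. For $\beta>0$, (3.4) and (5.9) give

$$\frac{\eta_0h}4\le\int_\Omega y^2\le c\beta h+(C_2h)^{2/3}\big|\{y>2\beta\}\big|^{1/3}.$$

We can thus fix $\beta,m_0>0$, independent of $h$ and $t$, such that $|\{y>2\beta\}|\ge m_0h$.

Take $\zeta=\min\{1,(y/\beta-1)^+\}$. Then $Z=\int_\Omega\zeta^2\ge m_0h$, and $\|\nabla\zeta\|_2\le c$ by (5.8). Moreover, $y>\beta$ wherever $\zeta>0$. Lemma 5.2 with $\Theta=\delta^2/h$, $0<\delta<\beta/2$, $\delta<1$, gives

$$\int_\Omega\zeta^2\log\big(1+h\theta(t')/\delta^2\big)\ge Z\log(\beta/\delta^2)-ch.$$

Let $E=\{h\theta(t')>\delta\}$. Outside $E$, the logarithm on the left is at most $\log(2/\delta)$. On $E$, it is at most $2\log(1/\delta)+h\theta(t')$. Using (3.4), we obtain

$$2|E|\log(1/\delta)\ge m_0h\log\frac\beta{2\delta}-ch.$$

The constant $c$ does not depend on $\delta$. For a small fixed $\delta$ we get $|E|\ge m_0h/4$, and we take $r=\min\{\delta,m_0/4\}$. ∎

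**Proposition 5.4.** *There are constants $L$, $K_1\geq e$ and $\tau_*=\eta_0/(4\log K_1)$ with the following property. If*

$$\tau\le\tau_*,\qquad\tau M(t_0)\le C_2,\qquad\tau\log N(t_0)\le\eta_0/4,$$

*then $\tau M\le L$ and $N\le K_1N(t_0)$ on $[t_0,t_0+2\tau]\cap[0,T_*)$.*

*Proof.* By (3.4), we can fix an integer $n\geq1$ with $nr^2/2>\sup_t\|\theta(t)\|_1$. We set

$$L=2^{n+1}KC_2,\qquad K_1=K^{\lceil4L/\eta_0\rceil}.$$

Let $t'\le t_0+2\tau$ be such that $\tau M\le L$ on $[t_0,t']$. We divide this interval into $\lceil4L/\eta_0\rceil$ steps of length at most $\eta_0\tau/(2L)$. By induction, Lemma 5.1 applies at each step and gives

$$N\le K_1N(t_0),\qquad\tau\log N\le\eta_0/2\qquad\text{on }[t_0,t']. \tag{5.10}$$

It remains to exclude $\tau M(t')=L$. Suppose that this equality holds, and set $h_j=2^{-j}\eta_0\tau/(2C_2)$ for $j\geq0$. Lemma 5.1 gives $\tau M\le KC_2<L$ up to time $t_0+h_0$. Hence $t'>t_0+h_0$.

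For $j=1,\dots,n$, choose an $h_j$-regular time $t_j\in[t'-h_j,t']$. If $h_j\|\theta(t_j)\|_2^2<\eta_0/4$, then $h_jM(t_j)\le\eta_0/2$. In that case, (5.10) and Lemma 5.1 would give

$$L=\tau M(t')\le\frac{K\tau\eta_0}{2h_j}=2^jKC_2<L,$$

which is impossible. So Lemma 5.3 applies for every $j$, and $|\{\theta(t')>r/h_j\}|\ge rh_j$.

The intervals $(r/(2h_j),r/h_j)$ are disjoint. Therefore

$$\|\theta(t')\|_1=\int_0^\infty\big|\{\theta(t')>s\}\big|\,ds\ge\sum_{j=1}^n\frac r{2h_j}\,rh_j=\frac{nr^2}2.$$

This contradicts the choice of $n$. ∎

**End of the proof.** Let $D=M(0)+\log N(0)$, $\tau_j=\tau_*/(D+j)$ and $s_0=0$. As long as $s_j+2\tau_j<T_*$, we choose a $\tau_j$-regular time $s_{j+1}\in[s_j+\tau_j,s_j+2\tau_j]$.

We claim that Proposition 5.4 applies at each $s_j$ with $\tau=\tau_j$. Indeed, $\tau_0M(0)\le C_2$, and (5.9) gives $\tau_{j+1}M(s_{j+1})\le C_2$. Moreover, by induction,

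$$\tau_j\log N(s_j)\le\tau_j\,(D+j\log K_1)\le\tau_*\log K_1=\eta_0/4.$$

Since $\sum_j\tau_j=\infty$, finitely many intervals $[s_j,s_j+2\tau_j]$ cover $[0,T_*)$. On the $j$-th of them,

$$M(t)+\log N(t)\le c\,(D+j),\qquad t\ge\sum_{i<j}\tau_i\ge\tau_*\log(1+j/D).$$

These two inequalities give (2.6). The constants depend on $T$ only through (3.4), which is uniform in time if $B=R=0$. By Proposition 3.1, the solution exists on $[0,T]$, and Theorem 2.3 is proved. ∎
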